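\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\spn{\operatorname{span}}
\def\thk{\operatorname{th}}
\def\mindeg{\operatorname{mindeg}}
\def\maxdeg{\operatorname{maxdeg}}

\begin{document}

\title{Adequate links and the span of the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qazaqzeh, Chbili, and Lowrance conjectured that a non-split link is adequate if and only if the span of its Jones polynomial equals its crossing number minus its Turaev genus. We disprove the conjecture with infinitely many prime links of Turaev genus two, the least genus possible. We also show that the statement is true for all non-split links when the Turaev genus is replaced by the thickness of Khovanov homology.
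\end{abstract}

\maketitle

\section{Introduction}

Kauffman \cite{Kau}, Murasugi \cite{Mur}, and Thistlethwaite \cite{Thi} proved that the span of the Jones polynomial $V_L(t)$ of a non-split link $L$ is at most its crossing number $c(L)$, with equality for alternating links. Turaev's proof \cite{Tur} accounts for part of the difference by the genus of a closed surface built from a diagram. In terms of the {\em Turaev genus} $g_T(L)$ of \cite{DFKLS}, it gives
\begin{equation}
\label{eq:turaev}
\spn V_L \leq c(L)-g_T(L).
\end{equation}
Our subject is the case of equality.

Lickorish and Thistlethwaite \cite{LT} introduced adequate links as a generalization of alternating links, and Abe \cite{Abe} showed that they attain equality in Inequality \ref{eq:turaev}. Kalfagianni \cite{Kal} and Kalfagianni and Lee \cite{KL} characterized adequate knots by their crossing numbers and the degrees of all their colored Jones polynomials. The following conjecture asserts that the first of these polynomials suffices.

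\begin{conjecture}[Qazaqzeh, Chbili, Lowrance \cite{QCL}]
\label{conj:QCL}
A non-split link $L$ is adequate if and only if $\spn V_L=c(L)-g_T(L)$.
\end{conjecture}

The statement was announced as a theorem in the preprint \cite{QC}. It was later posed as an open problem in \cite{QCL}, where it is proved for links of Turaev genus one. Goyal, Kou, Lee, Wu, Yang, and Zhou \cite{GKL} verified it for a family of links of Turaev genus two, and they proposed looking for counterexamples among diagrams like those of Manch\'on \cite{Man}. Our first main theorem shows that the conjecture fails in Turaev genus two.

\begin{theorem}
\label{thm:counter}
For every even $n\geq 24$ there is a prime, non-split link $L_n$ with $5n$ components that is not adequate and satisfies
$$c(L_n)=12n+2,\qquad g_T(L_n)=2,\qquad \spn V_{L_n}=12n.$$
\end{theorem}

Our second main theorem repairs the conjecture. For an oriented diagram $D$, write $s_A(D)$ and $s_B(D)$ for the numbers of circles in the all-$A$ and all-$B$ states, and $c_\pm(D)$ for the numbers of positive and negative crossings. Set
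$$a(D)=s_A(D)-c_+(D)-1\quad\text{and}\quad b(D)=c_-(D)-s_B(D)+1.$$
The Turaev surface of $D$ has genus $\frac12(b(D)-a(D))$. Dasbach and Lowrance \cite{DL11}, \cite[Proposition 3.1]{DL18} proved that the signature of a non-split link $L$ with diagram $D$ satisfies
\begin{equation}
\label{eq:signature}
a(D)\leq \sigma(L)\leq b(D).
\end{equation}
The Turaev genus asks for one diagram that makes this interval as short as possible. If we allow a different diagram for each endpoint, we obtain
$$g_T^-(L)=\tfrac12\left(\min_D b(D)-\max_D a(D)\right).$$
Let $\thk(L)$ be half the difference between the largest and smallest values of $j-2i$ for which the reduced Khovanov homology $\widetilde{Kh}{}^{i,j}(L;\mathbb Z/2)$ is nonzero. As we recall in Section \ref{section:states},
\begin{equation}
\label{eq:chain}
\thk(L)\leq g_T^-(L)\leq g_T(L).
\end{equation}

\begin{theorem}
\label{thm:repair}
For a non-split link $L$, the following are equivalent.
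\begin{enumerate}
\item The link $L$ is adequate.
\item $\spn V_L=c(L)-\thk(L)$.
\item $\spn V_L=c(L)-g_T^-(L)$.
\end{enumerate}
\end{theorem}

Thus crossing number and Khovanov homology together detect adequacy, and Conjecture \ref{conj:QCL} holds whenever $g_T^-(L)=g_T(L)$. This also explains why a counterexample is hard to certify. The lower bounds on Turaev genus coming from homological width and from concordance invariants \cite{CKS, DL11, JKK} are lower bounds on $g_T^-$, so none of them is sharp for a counterexample.

We use instead an idea of Dasbach and Lowrance \cite{DL18}. They showed that the Jones polynomial of a Turaev genus one link has an extreme coefficient equal to $\pm1$. That obstruction does not apply to $L_n$, both of whose extreme coefficients are $\pm1$. However, their planar duality argument also shows that at one end of the polynomial, cancellation stops after a single step. Together with Inequality \ref{eq:signature}, this bounds the number of crossings of one sign in some Turaev genus one diagram. The links $L_n$ are designed so that linking numbers account for nearly all of those crossings, and this leaves little freedom for the diagram. Because the proof depends on linking numbers, it does not decide whether a knot can violate Conjecture \ref{conj:QCL}.

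Section \ref{section:states} collects the facts we need about states and checkerboard graphs. Theorem \ref{thm:repair} is proved in Section \ref{section:loops}. Section \ref{section:genusone} contains the bound on crossings, and Section \ref{section:necklaces} contains the construction of $L_n$ and the proof of Theorem \ref{thm:counter}.

\section{States and checkerboard graphs}
\label{section:states}

Diagrams lie on $S^2$ and are connected unless we say otherwise. A diagram is {\em reduced} if it has no nugatory crossings. The Turaev genus of a diagram $D$ with $c(D)$ crossings is
$$g_T(D)=\tfrac12\left(2+c(D)-s_A(D)-s_B(D)\right)=\tfrac12\left(b(D)-a(D)\right),$$
and $g_T(L)$ is its minimum over the diagrams of $L$. Flypes and the removal of nugatory crossings preserve $g_T(D)$.

\subsection{Extreme degrees}

Each resolved crossing is recorded by its {\em trace}, a short segment joining the two arcs of the resolution. A crossing is an {\em $A$-loop} if both ends of its trace lie on one circle of the all-$A$ state. Equivalently, switching its resolution increases the number of circles. Two $A$-loops are {\em interlaced} if their ends alternate around one circle. Equivalently, switching both leaves the number of circles unchanged. The same terms are used for the all-$B$ state. A diagram is {\em $A$-adequate} if it has no $A$-loops, {\em $B$-adequate} if it has no $B$-loops, and {\em adequate} if it has neither. A link is adequate if it has an adequate diagram.

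Kauffman's state sum shows that the degrees occurring in $V_L(t)$ lie between
\begin{equation}
\label{eq:degrees}
m(D)=-c_-(D)-\tfrac12a(D)\quad\text{and}\quad M(D)=c_+(D)-\tfrac12 b(D).
\end{equation}
Note that $M(D)-m(D)=c(D)-g_T(D)$.

\begin{theorem}[Bae, Morton \cite{BM}]
\label{thm:BM}
The coefficient of $t^{m(D)}$ in $V_L(t)$ is $\pm\sum_I(-1)^{|I|}$, where $I$ ranges over the sets of pairwise non-interlaced $A$-loops of $D$, including the empty set. The coefficient of $t^{M(D)}$ is given by the same formula for $B$-loops.
\end{theorem}

A reduced alternating diagram is adequate and has $a(D)=b(D)=\sigma(L)$. Equation \ref{eq:degrees} then shows that $c_\pm(D)$, $s_A(D)$, and $s_B(D)$ are the same for all reduced alternating diagrams of $L$, and that $\spn V_L=c(D)$.

Reduced Khovanov homology is computed by a spanning tree complex with one generator for each one-circle state of $D$; see \cite{CKS, DL11}. If the state has $\beta$ $B$-resolutions, then its generator has $j-2i=c_+(D)-\beta$. Since $\beta\geq s_A(D)-1$ and $c(D)-\beta\geq s_B(D)-1$, the homology is supported in
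$$-b(D)\leq j-2i\leq -a(D).$$
This gives Inequality \ref{eq:chain}. When $D$ is adequate, the all-$A$ and all-$B$ states carry nonzero classes on the two extreme diagonals \cite{Kho, Abe}, and so $\thk(L)=g_T(D)$.

\subsection{Checkerboard graphs}

Fix a checkerboard shading of $D$. The {\em checkerboard graph} $G$ has a vertex for each shaded face and an edge for each crossing. Color an edge {\em red} if the $A$-resolution separates the two shaded corners of the crossing, and {\em blue} otherwise. The colored plane graph $G$ determines $D$. Its loops and bridges are the nugatory crossings, its blocks give a decomposition of $D$ as a connected sum, and it is monochromatic exactly when $D$ is alternating. The determinant of the link is $|\sum_T(-1)^{\beta(T)}|$, where $T$ ranges over the spanning trees of $G$ and $\beta(T)$ is the number of blue edges of $T$.

Let $v$ be the number of vertices of $G$, and let $\mathcal R$ and $\mathcal B$ be the sets of red and blue edges. For a set $X$ of edges, let $r(X)$ be the size of a largest forest in $X$. A regular neighborhood of the spanning subgraph with edge set $X$ has $v+|X|-2r(X)$ boundary circles. For $X=\mathcal B$ these circles form the all-$A$ state, and for $X=\mathcal R$ they form the all-$B$ state.

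Call an edge a {\em series edge} if it is a bridge of the subgraph of its own color, and a {\em shunt edge} if its ends are joined by a path of the other color. The count of boundary circles shows that
\begin{itemize}
\item the $A$-loops are the blue series edges and the red shunt edges, and
\item the $B$-loops are the red series edges and the blue shunt edges.
\end{itemize}
It also shows that $g_T(D)$ equals
$$g(G)=r(\mathcal R)+r(\mathcal B)-(v-1).$$
A cycle is {\em mixed} if it has edges of both colors.

\begin{lemma}
\label{lemma:graph}
Let $G$ be a connected graph with red and blue edges.
\begin{enumerate}
\item We have $g(G)\geq 0$, with equality if and only if $G$ has no mixed cycle.
\item If $G'$ is a connected subgraph, then $g(G)\geq g(G')+g(G/G')$.
\item If $D$ is a diagram of $L$ with $g_T(D)=0$, then $\spn V_L$ is the number of non-nugatory crossings of $D$.
\end{enumerate}
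\end{lemma}

\begin{proof}
The number $g(G)$ is the codimension of the sum of the red and blue cycle spaces in the cycle space of $G$. A cycle lies in this sum exactly when it is monochromatic, which proves (1). The union of a red forest of $G'$ and a red forest of $G/G'$ is a red forest of $G$, and likewise for blue. Since $v-1$ is additive, (2) follows. If $g_T(D)=0$, then by (1) each block of its checkerboard graph is monochromatic. Each summand of $D$ is therefore a one-crossing unknot or a reduced alternating diagram. The span is additive under connected sum, and (3) follows.
\end{proof}

\section{Interlaced loops}
\label{section:loops}

By Theorem \ref{thm:BM}, a diagram with $A$-loops can attain the degree $m(D)$ only if two of those loops are interlaced. We show that $a(D)$ can then be increased. The proof reroutes strands along state circles, much as Murasugi and Przytycki \cite{MP} reroute them along Seifert circles. It gives no control over $b(D)$.

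\begin{lemma}
\label{lemma:reroute}
If a diagram $D$ of a non-split link $L$ has two interlaced $A$-loops, then $L$ has a diagram $D'$ with $a(D')=a(D)+2$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be the two loops. Give every other crossing its $A$-resolution and keep its trace, so that $D$ is recovered by inserting crossings in thin neighborhoods of the traces. What remains consists of some crossingless circles and a diagram $U$ with the two crossings $e$ and $f$. Since $e$ and $f$ are interlaced, $U$ is a union of two simple closed curves $U_1$ and $U_2$. Since $s_A(U)=1$, it is not a diagram of the Hopf link. We may therefore assume that $U_1$ passes over $U_2$ at both crossings. In particular, $s_A(U)-c_+(U)=0$.

Let $\eta_1$ be a short arc of $U_1$ through $e$, and let $\eta_2$ be a short arc of $U_2$ through $f$. The complementary arcs $\gamma_1\subset U_1$ and $\gamma_2\subset U_2$ are disjoint. Choose disjoint thin strips with axes $\gamma_1$ and $\gamma_2$ that miss the crossingless circles. In the $i$-th strip, let $\omega_i$ be the graph of a function on $\gamma_i$ that vanishes at both ends and has only simple zeros. Each end of a trace on $\gamma_i$ lies to one side of the axis, and we choose $\omega_i$ to pass on the other side. Thus $\omega_i$ misses all of the traces.

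Replace the overpass $\eta_1$ by $\omega_1$, passing over everything it meets. The arc $\eta_2$ is still an underpass. Replace it by $\omega_2$, passing under everything it meets. Each replacement preserves the link type, and each can be performed in $D$ as well as in $U$. Call the results $D'$ and $U'$. The diagram $U'$ is the disjoint union of the two curves $\gamma_i\cup\omega_i$, all of whose crossings are nugatory. Hence $s_A(U')-c_+(U')=2$.

The replacements change $s_A$ by the same amount in $D$ and in $U$, and the same is true of the number of crossings. It remains to compare writhes. Orient $U_i$ to agree with $L$ along $\eta_i$. At the $i$-th replacement, let $Z$ and $Z_U$ be the $1$-chains obtained by deleting $\eta_i$ from the two current diagrams. They agree near the ends of $\eta_i$, so $Z-Z_U$ is a cycle supported away from those ends. Up to sign, the difference between the two changes in writhe is the intersection number of $Z-Z_U$ with the closed curve $\omega_i-\eta_i$. On the sphere this number is zero. Therefore $c_+$ also changes by the same amount in $D$ and in $U$, and $a(D')-a(D)=2$.
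\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repair}]
Inequalities \ref{eq:turaev} and \ref{eq:chain} give
$$\spn V_L\leq c(L)-g_T^-(L)\leq c(L)-\thk(L),$$
so (2) implies (3). If $D$ is an adequate diagram of $L$, then
$$\spn V_L=c(D)-g_T(D)\geq c(L)-\thk(L),$$
so (1) implies (2).

Assume (3), and let $D$ be a diagram of $L$ with $c(L)$ crossings. Both inequalities in
$$\spn V_L\leq c(D)-g_T(D)\leq c(L)-g_T^-(L)$$
are equalities. By the second, $a(D)$ is maximal among the diagrams of $L$. Lemma \ref{lemma:reroute} then shows that no two $A$-loops of $D$ are interlaced. If $D$ had $k>0$ $A$-loops, the coefficient of $t^{m(D)}$ would be $\pm(1-1)^k=0$ by Theorem \ref{thm:BM}, contrary to the first equality. Hence $D$ is $A$-adequate. The same argument for the mirror image shows that $D$ is $B$-adequate.
\end{proof}

\section{Turaev genus one}
\label{section:genusone}

Following \cite{Ada}, a diagram is {\em almost alternating} if changing one crossing makes it alternating, and a non-alternating link with such a diagram is called almost alternating. Such a diagram has Turaev genus at most one. Dasbach and Lowrance expressed the coefficients of $t^{m(D)+1}$ and $t^{M(D)-1}$ by counting paths of length two in the two dual checkerboard graphs, and then played the two counts against each other. Lemma 4.2 and the proof of Theorem 1.3 in \cite{DL18} establish the following.

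\begin{theorem}[Dasbach, Lowrance \cite{DL18}]
\label{thm:DL}
Let $L$ be a non-split almost alternating link, and let $D$ be an almost alternating diagram of $L$ with as few crossings as possible. At least one of the coefficients of $t^{m(D)+1}$ and $t^{M(D)-1}$ in $V_L(t)$ is $\pm1$.
\end{theorem}

In \cite{DL18}, the passage to Turaev genus one uses mutation. We need a diagram of the link itself, and so we use the next lemma. It is essentially due to Kim \cite{Kim} (see also \cite{DL20}), and we include a proof of the form we need.

\begin{lemma}
\label{lemma:Kim}
A non-split link $L$ with $g_T(L)=1$ is almost alternating, or else it has a diagram of Turaev genus one that is $A$-adequate or $B$-adequate.
\end{lemma}

\begin{proof}
Among the Turaev genus one diagrams of $L$, choose $D$ with the fewest crossings. Its checkerboard graph $G$ has no loops or bridges. Form a bipartite graph whose vertices are the components of the red and the blue spanning subgraphs of $G$, with one edge for each vertex of $G$, joining the two components that contain it. This graph is connected and has cycle rank $g(G)=1$. Its unique cycle consists of components $C_1,\dots,C_{2k}$ of alternating colors and vertices $v_i\in C_i\cap C_{i+1}$, with indices modulo $2k$. The color changes along a mixed cycle of $G$ give a closed trail in the bipartite graph. Hence every mixed cycle consists of one path from $v_{i-1}$ to $v_i$ in each $C_i$.

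A series edge lies on a cycle, but on no monochromatic cycle. It is therefore a bridge of some $C_i$ separating $v_{i-1}$ from $v_i$, and the cycles through it are exactly the mixed cycles. It follows that any two series edges form an edge cut. A shunt edge lies on a cycle with only two color changes. If one exists, then $k=1$ and the edge joins $v_1$ to $v_2$.

Suppose that $D$ has both an $A$-loop and a $B$-loop. If they have different colors, then both are series edges or both are shunt edges. They thus form an edge cut or have the same ends, and they cancel by a flype and a Reidemeister 2 move. The latter move changes each of $s_A$ and $s_B$ by one, so it does not increase the Turaev genus. This contradicts the choice of $D$.

If they have the same color, then one is a series edge and the other is a shunt edge $e$. The series edge lies on every path of that color from $v_1$ to $v_2$, so it equals $e$. Thus the mixed cycles are exactly the cycles through $e$, and $e$ is the only edge of its color on each of them. Changing the crossing $e$ leaves no mixed cycle and produces a connected sum of alternating diagrams. Such a sum becomes alternating after some summands are turned over. Turning over the same summands in $D$ gives an almost alternating diagram of $L$.
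\end{proof}

\begin{proposition}
\label{prop:budget}
If $L$ is a non-split oriented link with $g_T(L)\leq 1$, then $L$ has a reduced diagram $E$ with $g_T(E)\leq1$ such that
$$c_-(E)\leq 2-\tfrac12\sigma(L)-\mindeg V_L\quad\text{or}\quad c_+(E)\leq 2+\tfrac12\sigma(L)+\maxdeg V_L.$$
\end{proposition}

\begin{proof}
There is a diagram $E$ of $L$ with $g_T(E)\leq 1$ such that
$$\mindeg V_L\leq m(E)+1\quad\text{or}\quad \maxdeg V_L\geq M(E)-1.$$
If $L$ is alternating, take a reduced alternating diagram. Otherwise apply Lemma \ref{lemma:Kim}, followed by Theorem \ref{thm:DL} or Theorem \ref{thm:BM}. Since $b(E)-a(E)\leq2$, Inequality \ref{eq:signature} gives $a(E)\geq\sigma(L)-2$ and $b(E)\leq\sigma(L)+2$. Substituting into Equation \ref{eq:degrees} gives one of the two bounds. Removing nugatory crossings preserves $g_T(E)$ and does not increase $c_\pm(E)$.
\end{proof}

\section{Necklaces}
\label{section:necklaces}

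\subsection{Construction of the links}

Fix an even integer $n\geq 24$. Let $\Gamma$ be the plane graph formed by a ring of hexagons $H_i$, indexed by $\mathbb Z/n$. Consecutive hexagons $H_i$ and $H_{i+1}$ share a single vertex $K_i$, and $K_{i-1}$ and $K_i$ are opposite vertices of $H_i$.

Double every edge of $\Gamma$. Color the edges of $H_i$ red when $i$ is even and blue when $i$ is odd. Then replace the vertex $K_0$ by three vertices $x,y,z$, joined by a single red edge $e=xy$ and a single blue edge $f=yz$. The two ends of $H_0$ are attached to $x$ and $y$, and the two ends of $H_1$ are attached to $x$ and $z$, as in Figure \ref{figure:necklace}. Call the result $G_n$. Let $D_n$ be the diagram with checkerboard graph $G_n$, and let $L_n$ be its link, with any orientation.

\begin{figure}[h]
$$\begin{tikzpicture}[scale=.95, thick]
\draw[red, double, double distance=2pt] (3,.8)--(2,.8)--(1,.8)--(0,0)--(1,-.8)--(2,-.8)--(3,-.8);
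\draw[red] (3,-.8)--(3,.8);
\draw[blue, dashed] (3,.8)--(4,.8);
\draw[blue, dashed, double, double distance=2pt] (4,.8)--(5,.8)--(6,.8)--(7,0)--(6,-.8)--(5,-.8)--(3,-.8);
\draw[red, double, double distance=2pt] (7,0)--(8,.8)--(9,.8)--(10,0)--(9,-.8)--(8,-.8)--cycle;
\foreach \p in {1,2,3,4,5,6,8,9} \fill (\p,.8) circle (.1);
\foreach \p in {1,2,3,5,6,8,9} \fill (\p,-.8) circle (.1);
\foreach \p in {0,7,10} \fill (\p,0) circle (.1);
\draw (3,-1.15) node{$x$};
\draw (3,1.15) node{$y$};
\draw (4,1.15) node{$z$};
\draw (2.8,0) node{$e$};
\draw (3.5,.5) node{$f$};
\draw (1.6,0) node{$H_0$};
\draw (5,0) node{$H_1$};
\draw (8.5,0) node{$H_2$};
\draw (-.1,-.55) node{$K_{-1}$};
\draw (7,-.55) node{$K_1$};
\draw (10.1,-.55) node{$K_2$};
\draw (-.7,0) node{$\cdots$};
\draw (10.7,0) node{$\cdots$};
\end{tikzpicture}$$
\caption{Part of the graph $G_n$. Red edges are solid and blue edges are dashed. A double line stands for two parallel edges.}
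\label{figure:necklace}
\end{figure}

Each doubled edge is a clasp. Each vertex other than $x,y,z$ gives a round component of $L_n$, and the path $xyz$ gives an unknotted component $K_0$ with one positive and one negative self-crossing. We identify the components of $L_n$ with the vertices of $\Gamma$. Two components have linking number $\pm1$ if they are neighbors in $\Gamma$, and linking number zero otherwise.

Since $\Gamma$ is connected, $L_n$ is non-split. Since $\Gamma$ has no cut vertex, a sphere meeting $L_n$ in two points has all the other components on one side. The components are unknotted, so $L_n$ is prime.

\begin{lemma}
\label{lemma:span}
The diagram $D_n$ has $12n+2$ crossings and Turaev genus two. It has no $B$-loops, and its only $A$-loops are $e$ and $f$, which are interlaced. Consequently $\mindeg V_{L_n}=m(D_n)$, $\maxdeg V_{L_n}=M(D_n)$, and $\spn V_{L_n}=12n$.
\end{lemma}

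\begin{proof}
The graph $G_n$ has $12n+2$ edges and $5n+2$ vertices, with $r(\mathcal R)=\frac{5n}2+1$ and $r(\mathcal B)=\frac{5n}2+2$. Hence $g(G_n)=2$. The only series edge is $f$. The edge $e$ is a shunt edge, and there is no other, because every other edge has an end that meets only edges of its own color. Exchanging $f$ for $e$ in $\mathcal B$ changes neither its size nor its rank, so $e$ and $f$ are interlaced. By Theorem \ref{thm:BM}, the coefficients of $t^{m(D_n)}$ and $t^{M(D_n)}$ are $\pm(1-2)$ and $\pm1$.
\end{proof}

Let $\Lambda_i$ be the sublink formed by the six vertices of $H_i$, and let $J=\Lambda_0\cup\Lambda_1$. The part $G_J$ of $G_n$ between $K_{-1}$ and $K_1$ in Figure \ref{figure:necklace} is a checkerboard graph of $J$, and $g(G_J)=6+7-12=1$. By a {\em chain} we mean a plane graph obtained from a cycle by doubling exactly six of its edges.

\begin{lemma}
\label{lemma:sublinks}
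The sublinks above have the following properties.
\begin{enumerate}
\item If a monochromatic chain is a checkerboard graph of a diagram of $\Lambda_i$, then it has the color of $H_i$.
\item $\det J\neq \det\Lambda_0\cdot\det\Lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Lambda_i$ has a reduced alternating diagram given by a chain of the color of $H_i$ with six or seven vertices. For $\Lambda_0$ we remove the kink $f$, and for $\Lambda_1$ we cancel $e$ against $f$. Thus every reduced alternating diagram of $\Lambda_i$ has $s_A\leq7$ if $i$ is even, and $s_B\leq 7$ if $i$ is odd. Every chain has eight faces, so a blue chain has $s_A=8$ and a red chain has $s_B=8$. This proves (1).

A path of six doubled edges has $64$ spanning trees, and it has $192$ spanning forests with two components that separate its ends. Hence $\det\Lambda_0=256$ and $\det\Lambda_1=192$. The red and blue parts of $G_J$ meet in $x$ and $y$. The red part has $256$ spanning trees and $192$ two-component spanning forests separating $x$ from $y$. The blue part has $64$ spanning trees, each with seven edges, and $256$ such forests, each with six edges. Therefore
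$$\det J=256\cdot256-192\cdot64=53248\neq 49152=256\cdot192.\qedhere$$
\end{proof}

\subsection{Tame components}

Let $E$ be any reduced diagram of $L_n$. We use the same letter for a component and for its projection. A component $K$ is {\em tame} if it crosses each of its neighbors in $\Gamma$ exactly twice, it crosses no other component, and each of its self-crossings is nugatory in the diagram of $K$ alone. The next lemma says that the tame part of $E$ looks like $D_n$, except that a vertex may be expanded into a tree.

\begin{lemma}
\label{lemma:tame}
Let $S$ be a set of components that spans a connected subgraph of $\Gamma$. Suppose that the members of $S$ and their neighbors are tame. Then $E$ has a checkerboard graph $G$ containing disjoint trees $T_K$, for $K\in S$, with the following properties.
\begin{enumerate}
\item The edges of $T_K$ are the self-crossings of $K$. The other edges meeting $T_K$ are the crossings of $K$ with its neighbors. The two crossings with a neighbor $K'$ are parallel edges of the same color. Their other end lies in $T_{K'}$ if $K'\in S$, and in none of the trees otherwise.
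\item If $S'\subseteq S$ spans a connected subgraph of $\Gamma$, then the trees $T_K$ with $K\in S'$ span a checkerboard graph of the subdiagram formed by $S'$.
\item Deleting all of the trees from $G$ gives a checkerboard graph of the diagram obtained from $E$ by erasing $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a component is {\em far} from $K$ if it is neither $K$ nor a neighbor of $K$. We use two features of $\Gamma$. First, the vertices far from any given vertex span a connected subgraph. Second, $\Gamma$ has no triangles and no vertices of degree one.

Let $K$ be tame. Linked components cross, so the union of the components far from $K$ is connected. It misses $K$, and so it lies in one face $\Omega_K$ of the diagram of $K$ alone. A neighbor $K'$ is cut by $K$ into two arcs. One of them crosses a component far from $K$, and hence lies in $\Omega_K$. In particular, every crossing of $K$ with another component lies on the boundary of $\Omega_K$.

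For each self-crossing $p$ of $K$, there is a simple closed curve that meets $K$ only at $p$ and separates $K$ into two parts. If this curve ran through a face other than $\Omega_K$, then one of the two parts would have no crossings with other components, and $p$ would be nugatory in $E$. Thus two opposite corners of every self-crossing lie in $\Omega_K$. It follows that $\Omega_K$ is the only vertex of one checkerboard graph of $K$, and that the dual graph is a tree $T_K$. In other words, $\Delta_K=S^2\setminus\Omega_K$ is a union of closed disks, which we call {\em lobes}, joined at the self-crossings in the pattern of $T_K$.

Suppose that $K$ and $K'$ are tame and far from each other. The connected set $\Delta_K$ misses $K'$ and contains $K$, so it lies in $\Omega_{K'}$. Hence $\Delta_K\cap\Delta_{K'}=\emptyset$.

Now suppose that $K$ and $K'$ are tame neighbors. The arc $\alpha'=K'\cap\Delta_K$ lies in one lobe of $K$. The rest of $K'$ and the other neighbors of $K'$ lie in $\Omega_K$, so the interior of $\alpha'$ can cross only itself. Such a crossing would be nugatory in $K'$ and hence in $E$. Therefore $\alpha'$ is an edge of $E$, and so is $\alpha=K\cap\Delta_{K'}$. The frontier of $\Delta_K\cap\Delta_{K'}$ lies in the circle $\alpha\cup\alpha'$, and the intersection contains exactly one side of $\alpha$. It is thus a disk bounded by this circle. Any third component is far from $K$ or from $K'$, so the disk is a bigon face of $E$. Since the linking number is nonzero, the bigon is a clasp.

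For $K\in S$, the bigons formed with different neighbors are disjoint, and what remains of each lobe after they are removed is a face of $E$. These faces occupy opposite corners at each self-crossing of $K$. At each crossing of $K$ with $K'$, one of them is opposite the face of $E$ that lies in $\Delta_{K'}$ across $\alpha$ from the bigon. Since $S$ is connected, we can choose the shading so that all of these faces are shaded. This gives (1). The same description by lobes and bigons applies to the subdiagram formed by $S'$, which gives (2). Finally, deleting a pair of parallel edges pulls apart the corresponding clasp. After this is done for every clasp on a member of $S$, each tree $T_K$ represents the curve $K$ alone, and (3) follows.
\end{proof}

\subsection{The Turaev genus of a necklace}

\begin{proposition}
\label{prop:genus}
The link $L_n$ has Turaev genus two.
\end{proposition}

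\begin{proof}
By Lemma \ref{lemma:span}, $g_T(L_n)\leq2$. Suppose that $g_T(L_n)\leq1$, and let $E$ be the diagram provided by Proposition \ref{prop:budget}.

\medskip
\noindent{\em Step 1: At most six components are not tame.}
Lemma \ref{lemma:span} and Equation \ref{eq:degrees} give the extreme degrees of $V_{L_n}$, and $a(D_n)\leq\sigma(L_n)\leq b(D_n)$. Hence Proposition \ref{prop:budget} yields
$$c_-(E)\leq c_-(D_n)+2\quad\text{or}\quad c_+(E)\leq c_+(D_n)+2.$$
We treat the second case; the first is the same with the signs exchanged.

Two components with linking number $\ell$ have $2|\ell|+2k$ mutual crossings in $E$ for some $k\geq0$, which we call their {\em excess}. Exactly $2\max(\ell,0)+k$ of these crossings are positive. In $D_n$ every excess is zero, and there is one positive self-crossing. Thus in $E$, the sum of all excesses plus the number of positive self-crossings is at most three. All but at most six components therefore have zero excess with every other component and have only negative self-crossings.

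Seifert's algorithm gives a surface of minimal genus when all crossings have the same sign \cite{Cro}. For such a diagram of the unknot, the Seifert graph is a tree, and so every crossing is nugatory. Hence these components are tame.

\medskip
\noindent{\em Step 2: Erasing two consecutive hexagons leaves Turaev genus zero.}
For $i=3,6,\dots,21$, consider the vertices of $H_i\cup H_{i+1}$ together with their neighbors. These seven sets are pairwise disjoint, so one of them consists of tame components. Fix that $i$, and let $S$ be the vertex set of $H_i\cup H_{i+1}$. It contains no component of $J$.

Let $G$ be the checkerboard graph given by Lemma \ref{lemma:tame}, and let $G'$ be the result of deleting the trees $T_K$. Then $G'$ is a checkerboard graph of the diagram $E'$ of the sublink $L'$ obtained by erasing $S$. It is connected because $\Gamma\setminus S$ is connected.

For $j=i$ and $j=i+1$, the trees belonging to $H_j$ span a checkerboard graph of $\Lambda_j$. This graph is a chain $X_j$ with trees attached. The attached trees are removable kinks, so $X_j$ also represents $\Lambda_j$. Suppose that $G/G'$ has no mixed cycle. Then $X_i$ and $X_{i+1}$ are monochromatic, and by Lemma \ref{lemma:sublinks} they have different colors. However, $G/G'$ has a cycle that leaves the contracted vertex, follows a path from $K_{i-1}$ to $K_{i+1}$ in $H_i\cup H_{i+1}$ through the corresponding trees, and returns. This cycle contains edges of both $X_i$ and $X_{i+1}$, which is a contradiction. Hence $g(G/G')\geq1$, and Lemma \ref{lemma:graph} gives $g_T(E')=g(G')=0$.

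\medskip
\noindent{\em Step 3: Every component is tame.}
Let $N$ be twice the number of edges of $\Gamma\setminus S$. Erasing $S$ from $D_n$ gives a diagram of $L'$ with $N+2$ crossings. Its checkerboard graph contains $G_J$, so its Turaev genus is at least one. Hence $\spn V_{L'}\leq N+1$. By Lemma \ref{lemma:graph}, the diagram $E'$ has at most $N+1$ non-nugatory crossings.

A crossing between distinct components is never nugatory, and the number of such crossings in $E'$ is $N$ plus twice the total excess. Thus every excess in $E'$ is zero, and at most one self-crossing is non-nugatory in $E'$. So the diagram of each component of $L'$ alone has at most one non-nugatory crossing. A crossing of a knot diagram is non-nugatory exactly when its chord in the Gauss diagram crosses another chord, so there cannot be exactly one. Since the members of $S$ are tame, they too have zero excess with every component. Therefore every component is tame in $E$.

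\medskip
\noindent{\em Step 4: The contradiction.}
Apply Lemma \ref{lemma:tame} to the set of all components. The trees belonging to $J$ span a checkerboard graph $X$ of $J$. It is a subgraph of a checkerboard graph of $E'$, and so it has no mixed cycle. As in Step 2, it contains chains $X_0$ and $X_1$ representing $\Lambda_0$ and $\Lambda_1$. They are monochromatic, so $X_0$ is red and $X_1$ is blue by Lemma \ref{lemma:sublinks}. In particular, they lie in different blocks of $X$.

If each pair of parallel edges is replaced by one edge, then $X$ has cycle rank two, because contracting the trees gives $H_0\cup H_1$. Hence every edge of $X$ outside $X_0\cup X_1$ is a bridge. It follows that $J$ is a connected sum of $\Lambda_0$ and $\Lambda_1$, and so $\det J=\det\Lambda_0\cdot\det\Lambda_1$. This contradicts Lemma \ref{lemma:sublinks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
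We have seen that $L_n$ is prime and non-split, that $\spn V_{L_n}=12n$, and that $g_T(L_n)=2$. Inequality \ref{eq:turaev} gives $c(L_n)\geq 12n+2$, and the diagram $D_n$ attains this bound. Since $D_n$ has two interlaced $A$-loops, Lemma \ref{lemma:reroute} gives $g_T^-(L_n)\leq 1$. Therefore $\spn V_{L_n}<c(L_n)-g_T^-(L_n)$, and $L_n$ is not adequate by Theorem \ref{thm:repair}.
\end{proof}

\end{document}
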